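\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title{The solution of the Hopfield model with spatially correlated patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the free energy of the Hopfield model, at all loads and temperatures, when the entries of each pattern are neither independent nor Gaussian. We assume only that the centered law of a pattern, after the addition of an arbitrarily weak Gaussian noise, obeys a Poincar\'e inequality uniformly in the size. This admits Ising configurations above the critical temperature, log-concave laws, and Lipschitz images of Gaussian vectors. The prior on the neurons is arbitrary. The resulting variational principle shows that (i) the law of the patterns enters only through its covariance and through the field of finitely many condensed patterns, even when its projections obey no central limit theorem, (ii) Gaussian patterns have the smallest pressure at given covariance, and (iii) stationary patterns with a continuous spectral density have a thermodynamic limit, given by a Parisi formula. Moreover, (iv) for stationary Gaussian patterns the limit always exists, and it is finite exactly when the spectral density is bounded.
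\end{abstract}

\maketitle

\paragraph{Introduction.}
In the Hopfield model \cite{Hop82}, $M=\alpha N$ patterns $\xi^1,\dots,\xi^M\in\R^N$ are stored in a network of $N$ neurons by means of the energy
\begin{equation}\label{eq:H}
H_N(\sigma)=-\frac1{2N}\sum_{\mu=1}^M(\xi^\mu\cdot\sigma)^2 .
\end{equation}
Its phase diagram was obtained with the replica method by Amit, Gutfreund and Sompolinsky \cite{AGS87}. When the patterns have independent entries, the free energy is now known rigorously. For standard Gaussian entries, Camilli, Contucci and Mingione \cite{CCM26} gave a variational principle in which the radius of the hidden layer is optimized. For uniform signs, Barra and Durante \cite{BD26} proved that the limit exists and Ali \emph{et al.}\ \cite{Ali26} identified it, by retaining finitely many patterns and replacing the others by Gaussian ones. The entries of an image or of a signal are, however, far from independent. For correlated entries there are bounds on the storage capacity \cite{Low98}, signal-to-noise estimates \cite{DI22} and replica computations \cite{Neg23}, but to our knowledge no rigorous formula for the free energy. There are two obstacles. First, the patterns can no longer be made Gaussian one entry at a time, and the usual substitute, a central limit theorem for $\xi\cdot\sigma/\sqrt N$ \cite{MS22}, may be false. Second, a covariance $\Sigma$ produces the overlap $\sigma\cdot\Sigma\sigma'/N$, which lacks the symmetry among sites used in the solutions of non-convex models in \cite{CIM26,CM26,BM26,CHI26}.

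In this Letter we remove both obstacles. The principle of \cite{CCM26} is the case of Gaussian patterns, $\Sigma=I$ and uniform Ising neurons. The main text gives the statements and the structure of the argument, and the appendices complete the proofs.

\paragraph{The result.}
Let $\xi^1,\xi^2,\dots$ be independent copies of a centered vector $\xi\in\R^N$ with covariance $\Sigma$, and let $g$ be an independent standard Gaussian vector. We assume that for every $\delta>0$ there is $C_\delta$, independent of $N$, such that for all smooth $f$
\begin{equation}\label{eq:P}
{\rm Var}\,f(\xi+\sqrt\delta\,g)\le C_\delta\,\E\big|\nabla f(\xi+\sqrt\delta\,g)\big|^2 .
\end{equation}
In particular the operator norm $\|\Sigma\|$ is bounded. The load $\alpha=M/N$ stays in a compact subset of $(0,\infty)$. The prior $\omega$ is any probability measure on the ball $|\sigma|^2\le N$, so it may contain external fields and further interactions. The pressure is $p_N=\frac1N\log\int e^{-\beta H_N}d\omega$.

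For a nondecreasing $\zeta:[0,1]\to[0,1]$ let $\hat\zeta(v)=\int_v^1\zeta$. For $s>0$ and $\rho\in L^1[0,1]$ set
\begin{equation}\label{eq:defs}
I_\alpha(s)=\frac\alpha2(s^2-1-\log s^2),\quad
\Theta(\zeta)=\frac12\int_0^1\Big(\frac1{\hat\zeta(v)}-\frac1{1-v}\Big)dv,\quad
\cK(\rho)=\inf_\zeta\Big\{\frac12\int_0^1\zeta\rho+\Theta(\zeta)\Big\}.
\end{equation}
The Crisanti--Sommers entropy $\Theta\in[0,\infty]$ \cite{CS92} is convex, and $\cK$ is Lipschitz in $L^1$. Let $B$ be a standard Brownian motion in $\R^N$ on $[0,1]$. A \emph{strategy} is a probability measure $\pi\ll\omega$ depending on $B$, from which $\sigma$ is drawn, together with a progressively measurable process $m_v$ with $|m_v|^2\le N$. For a coupling $\gamma\ge0$ and a field $h\in\R^N$ define
\begin{equation}\label{eq:phi}
\begin{gathered}
\varphi_N(\gamma,h)=\sup_{\pi,m}\E\Big[\frac1N\,\sigma\cdot\big(h+\sqrt{\alpha\gamma}\,\Sigma^{1/2}B_1\big)-\frac1N\log\frac{d\pi}{d\omega}(\sigma)+\alpha\cK(\gamma\rho)\Big],\\
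\rho(v)=\frac1N(2\sigma-m_v)\cdot\Sigma m_v .
\end{gathered}
\end{equation}
For a finitely supported real sequence $w$ put $h_w=\beta\sum_\mu w_\mu\xi^\mu$. Then, for every $\beta>0$, almost surely and in $L^1$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}(p_N-P_N)=0,\qquad
P_N=\sup_{w}\ \sup_{s>0}\Big\{\E\,\varphi_N(\beta s^2,h_w)-\frac\beta2|w|^2-I_\alpha(s)\Big\}.
\end{equation}
For Gaussian patterns one may set $w=0$, and the $L^1$ error is then at most $CN^{-c}$, with $c>0$ universal.

In \eqref{eq:main} the models at different sizes are unrelated, so $P_N$ need not converge. Suppose now that $\xi$ is the restriction to a cube of $N$ sites of a centered stationary field on $\mathbb Z^d$, that $\omega$ is uniform on $\{\pm1\}^N$, and that $M/N\to\alpha$. Let $U_\zeta$ solve the Parisi equation
\begin{equation}\label{eq:pde}
\partial_vU_\zeta+\frac{\alpha\beta s^2}2\big[{\rm tr}(\Sigma\nabla^2U_\zeta)+\zeta(v)\,\nabla U_\zeta\cdot\Sigma\nabla U_\zeta\big]=0,\qquad U_\zeta(1,z)=\sum_{i}\log\cosh z_i .
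\end{equation}
As usual, $U_\zeta$ is defined for step functions $\zeta$ and extended by continuity in $L^1$. If \eqref{eq:P} holds and the spectral density of the field is continuous, then both limits below exist and, almost surely and in $L^1$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}p_N=\lim_{N\to\infty}\ \sup_{w,s}\ \inf_\zeta\Big\{\frac1N\E\,U_\zeta(0,h_w)+\alpha\Theta(\zeta)-\frac\beta2|w|^2-I_\alpha(s)\Big\}.
\end{equation}
For Gaussian fields no assumption is needed. If the spectral measure has a bounded density, \eqref{eq:limit} holds with $w=0$. Otherwise $p_N\to+\infty$.

\paragraph{The mechanism.}
The proof of \eqref{eq:main} has three steps. The first is a reduction to Gaussian patterns. Let $g^1,\dots,g^M$ be independent centered Gaussian vectors with covariance $\Sigma$, and put
\begin{equation}\label{eq:pG}
p^G_N(w)=\frac1N\log\int\exp\Big(\frac\beta{2N}\sum_{\mu=1}^M(g^\mu\cdot\sigma)^2+h_w\cdot\sigma\Big)\omega(d\sigma)-\frac\beta2|w|^2 .
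\end{equation}
We show in Appendix~\ref{app:red} that $p_N-\E p_N\to0$ and that
\begin{equation}\label{eq:red}
\E p_N-\sup_w\E p_N^G(w)\longrightarrow0 .
\end{equation}
For independent signs this is the reduction of \cite{BD26,Ali26}. In general the projections $\xi\cdot\sigma/\sqrt N$ are not Gaussian: if $\xi$ is a Hadamard rotation of independent signs, some of them equal $\pm1$. The point is that \eqref{eq:P} makes such directions rare. The ball can be cut into polynomially many cells, in each of which all configurations share the same non-Gaussian component. This component acts as a field on the hidden layer, and since that layer is rotation invariant, only the norm of the field matters.

The second step is the radial decomposition of \cite{CCM26}. At a fixed field $h$, the Hubbard--Stratonovich transformation writes the integral in \eqref{eq:pG} as
\begin{equation*}
c_M\int_0^\infty Z^{\rm mix}_N(\beta s^2,h)\,e^{-NI_\alpha(s)}\frac{ds}s,\qquad
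Z^{\rm mix}_N(\gamma,h)=\iint e^{\sqrt{\gamma/N}\sum_\mu\tau_\mu g^\mu\cdot\sigma+h\cdot\sigma}\,\omega(d\sigma)\,d\tau,
\end{equation*}
where $\tau$ is uniform on $\sqrt M\,\mathbb S^{M-1}$ and $\log c_M=O(\log M)$. The function $\frac1N\log Z^{\rm mix}_N(\beta s^2,h)$ is nondecreasing in $s$ and has variance $O(s^2/N)$. Its Lipschitz constant in $s$ is at most $C/\sqrt N$ times the norm of the pattern matrix. Laplace's method therefore gives the pressure $\sup_s\{\frac1N\E\log Z_N^{\rm mix}(\beta s^2,h)-I_\alpha(s)\}$, up to $O(N^{-c})$ in $L^1$.

The third step is the solution of the mixed model (Appendix~\ref{app:mix}). Uniformly in $\omega$, in $h$ and in bounded $\gamma$,
\begin{equation}\label{eq:mix}
\Big|\frac1N\E\log Z^{\rm mix}_N(\gamma,h)-\varphi_N(\gamma,h)\Big|\le CN^{-c}.
\end{equation}

It remains to exchange $\sup_s$ with the average over $h_w$. We have
\begin{equation}\label{eq:range}
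0\le\varphi_N(\beta s^2,h)-\varphi_N(0,h)\le C(1+s).
\end{equation}
The left inequality follows from the strategy $\pi\propto e^{h\cdot\sigma}\omega$, $m=0$, and the right one from the choice $\zeta=\mathbf 1_{[s/(1+s),1]}$. Also, the field changes the expected pressures by at most $C|w|$. Thus $s$, $1/s$ and $|w|$ may be kept bounded. On this range $\varphi_N$ is Lipschitz in $s$. It is $N^{-1/2}$-Lipschitz in $h$, so its variance is $O(\delta+C_\delta/N)$ for every $\delta$. This justifies the exchange and gives \eqref{eq:main}.

\paragraph{The condensed patterns.}
In \eqref{eq:main} the variables $w_\mu$ play the role of Mattis overlaps, and they are the only place where the law of $\xi$ matters beyond $\Sigma$. Few of them are needed: restricting to $w\in\R^r$ causes an error that vanishes as $r\to\infty$, uniformly for large $N$. The choice $w=0$ shows that Gaussian patterns asymptotically minimize the pressure among all laws obeying \eqref{eq:P} with the same covariance. Conversely, suppose that $\E e^{a\cdot\xi}\le e^{\chi|a|^2/2}$ for all $a\in\R^N$. Jensen's inequality gives $\E p^G_N(w)\le\E p^G_N(0)+\frac\beta2(\beta\chi-1)|w|^2$. For $\beta\le1/\chi$ the pressure is therefore the Gaussian one at every load, as found in \cite{Ali26} for independent signs.

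\paragraph{The mixed model.}
We compare the mixed model with two decoupled layers in hierarchical Gaussian fields, along an adaptive path as in \cite{BM19,CCM26b}. The remainder is controlled by the observation of Aronow and Lopatto \cite{AL26}, developed in \cite{Ho26,BM26,CHI26}, that the disorder has a log-concave law given the sampled configuration. The overlaps then concentrate around values that depend on that configuration, and a transitive symmetry is normally used to remove this dependence. Having no symmetry, we prescribe the law of the sampled configuration by a Lagrange multiplier, as is done in \cite{CHI26} for a single site. The conditional overlaps then vary little when the parameters are changed or the configurations are restricted to a class, so we can sort the configurations by their overlaps and interpolate each class along its own path. The outcome \eqref{eq:phi} is an un-inverted formula in the sense of Mourrat \cite{Mou23}, with the infimum over $\zeta$ inside the expectation. For stationary patterns the infimum can be taken outside, which gives \eqref{eq:limit} (Appendix~\ref{app:lim}).

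\paragraph{Examples.}
Assumption \eqref{eq:P} holds if $\xi$ itself obeys a uniform Poincar\'e inequality. This is the case for uniformly Lipschitz images of a standard Gaussian vector, such as random-features patterns with a Lipschitz activation and a feature matrix of bounded norm. It is also the case for log-concave laws with bounded $\|\Sigma\|$, since isotropic log-concave laws have a bounded Poincar\'e constant; see \cite{BK26,LZ26} and references therein.

For binary patterns it suffices that ${\rm Var}\,F(\xi)\le C\sum_i\E(F(\xi^{(i)})-F(\xi))^2$ for all $F$, where $\xi^{(i)}$ has the $i$th entry flipped. Indeed, take $F(\xi)=\E_gf(\xi+\sqrt\delta g)$. A bounded shift of a Gaussian variable has a square-integrable density with respect to it, so $(F(\xi^{(i)})-F(\xi))^2\le C_\delta\,\E_g(\partial_if)^2(\xi+\sqrt\delta g)$ by Cauchy--Schwarz. The Gaussian Poincar\'e inequality bounds the remaining variance. The flip inequality holds for the ferromagnetic Ising model on $\mathbb Z^d$ at every temperature above the critical one \cite{BD24}, where correlations are summable. Thus \eqref{eq:limit} covers Ising images and the symmetric Markov chains of \cite{Low98,DI22}.

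For independent, identically distributed entries, \eqref{eq:pde} factorizes and the functional in \eqref{eq:limit} does not depend on $N$. We recover the scalar formulas of \cite{Ali26}, and at $w=0$ the limit of \cite{CCM26}, written with a single Parisi measure.

\paragraph{Discussion.}
The principle \eqref{eq:main} reduces the storage of extensively many correlated patterns to a problem in which the disorder is a linear field. Some restriction on the law is unavoidable in a mean-field description: the patterns $\sqrt N(e_i\pm e_j)$, with $ij$ a random edge of a lattice, give a diluted Edwards--Anderson model. We do not claim that \eqref{eq:P} is the weakest possible one, and it excludes critical Ising patterns. We have not treated correlations between different patterns, and we obtain no rate in the non-Gaussian case. It also remains to decide for which laws one condensed pattern suffices, as it does for independent signs \cite{Ali26}.

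\appendix

\section{The reduction to Gaussian patterns}\label{app:red}
We prove \eqref{eq:red}. Besides Sudakov's inequality we use four known facts. In the first three, the $\xi^\mu\in\R^N$ are independent and centered, with covariance $I$ and bounded Poincar\'e constant.

(F1) If $\sum_\mu|\nabla_\mu F|^2\le a^2$ and $\max_\mu|\nabla_\mu F|\le b$, then $\mathbb P(|F-\E F|>u)\le2e^{-c\min(u^2/a^2,\,u/b)}$ \cite{BL97}. Hence the largest of $e^D$ such deviations, $D\ge1$, has mean at most $C(a\sqrt D+bD)$.

(F2) The matrix $\Xi$ with rows $\xi^1,\dots,\xi^M$, $M\le CN$, has norm at most $C\sqrt N$ outside an event of probability $2e^{-c\sqrt N}$ \cite{ALPT11}. The required subexponential marginals and bounds on $|\xi^\mu|$ follow from (F1).

(F3) The Wasserstein distance $W_2$ between $\sum_\mu w_\mu\xi^\mu$ and $|w|g$ is at most $C\sqrt N\max_\mu|w_\mu|$. Indeed, $\xi^\mu$ has a Stein kernel $S_\mu$ with $\E\|S_\mu-I\|^2_\HS\le CN$ \cite{CFP19}. For $|w|=1$ the conditional mean of $\sum_\mu w_\mu^2S_\mu$ is a Stein kernel $S$ of the sum, and $W_2^2\le\E\|S-I\|_\HS^2$ \cite{LNP15}.

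(F4) For $d_1\times d_2$ matrices $K_i$, we have $\E\|\sum_ig_iK_i\|\le\sqrt{2v\log(d_1+d_2)}$, where $v$ is the larger of $\|\sum_iK_iK_i^T\|$ and $\|\sum_iK_i^TK_i\|$ \cite[Theorem 4.1.1]{Tro15}.

\emph{(a) Normalization.}
By \eqref{eq:P} with $\delta=1$ and (F2), the original pattern matrix has norm $O(\sqrt N)$. Replacing $\xi$ by $\xi+\sqrt\delta g$ and $\Sigma$ by $\Sigma+\delta I$ therefore changes $p_N$ and $p^G_N(w)$ by $O(\sqrt\delta)$ for bounded $|w|$. It suffices to treat a fixed $\delta$. After a linear change of variables, $\xi$ has covariance $I$ and bounded Poincar\'e constant, the configurations are vectors $x$ with $|x|\le C$, and
\begin{equation*}
-\beta H_N=\frac\beta2\sum_\mu t_\mu^2,\qquad t_\mu=\xi^\mu\cdot x .
\end{equation*}
Fix $A$ so large that $|t|\le A\sqrt N$ for all $x$ on the event in (F2), and that only $|w|\le A$ matters in \eqref{eq:red}. The complementary event contributes $o(1)$ to all expectations. On the convex set $\|\Xi\|\le C\sqrt N$ the pressure is $C/\sqrt N$-Lipschitz. Applying (F1) to a Lipschitz extension gives $p_N-\E p_N\to0$ almost surely and in $L^1$.

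Below we fix a large $K$, then a large $n_0$, then a small $\eta\le1/K$. Constants $C'$ may depend on these three, and constants $C$ do not.

\emph{(b) The cumulants.}
Let $\Lambda(\theta)=\log\E e^{\theta\cdot\xi}$, and let $\kappa_n$ be the cumulant tensors. We claim that for $n\ge3$ and $j=1,2$, the norm of $\kappa_n$ as a bilinear form on $(\R^N)^{\otimes(n-j)}\times(\R^N)^{\otimes j}$ is bounded uniformly in $N$. We use the Appell tensors, as in \cite{BK26,LZ26}. They are defined by $e^{\theta\cdot\xi-\Lambda(\theta)}=\sum_n\la\theta^{\otimes n},A_n(\xi)\ra/n!$. For $n\ge1$ and symmetric $T$ we have $\E A_n=0$ and $\partial_i\la T,A_n\ra=n\la T(e_i,\cdot),A_{n-1}\ra$. The Poincar\'e inequality and induction give $\E\la T,A_n\ra^2\le C_n\|T\|_\HS^2$. Expanding the first two tilted moments of $\xi$ in powers of $\theta$ yields, for $n\ge1$,
\begin{equation*}
\E[A_n\otimes A_1]=\kappa_{n+1},\qquad
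\E[A_n\otimes A_2]=\kappa_{n+2}+\sum_{i=1}^{n-1}\binom ni\kappa_{i+1}\otimes\kappa_{n-i+1},
\end{equation*}
as operators on symmetric $n$-tensors. The first identity proves the claim for $j=1$. The sum in the second then consists of tensor products of bounded operators with values in $\R^N$, which proves it for $j=2$.

\emph{(c) The cells.}
Let $\mathcal Y$ be the bounded set of vectors $\kappa_n(u_1,\dots,u_{n-1},\cdot)$ with $|u_i|\le1$ and $3\le n\le n_0$. Apply (F4) to the $N\times N^{n-2}$ matrices $K_i=\kappa_n(e_i,\cdot,\cdot)$. The two norms defining $v$ are the squares of those bounded in (b), so $\E\sup_{y\in\mathcal Y}g\cdot y\le C'\sqrt{\log N}$. By Sudakov's inequality, $\mathcal Y$ has an $\eta$-net of size $N^{C'}$.

We now use an energy increment, as in \cite{FK99}. Given $x$, start from the subspace $V=\{0\}$, and let $P_V$ be the orthogonal projection. While some $y$ in the net has $|y\cdot(x-P_Vx)|>\eta$, add the first such $y$ to $V$. Each step raises $|P_Vx|^2$ by at least $\eta^2/|y|^2$, so there are at most $C'$ steps. Put $x'=x-P_Vx$, and round $P_Vx$ to a point $x_0$ of a fixed $\eta$-net of a ball of $V$. Replacing $x$ by $x_0+x'$ changes the pressures by $O(\eta)$. The configurations then fall into $N^{C'}$ cells $\cC$, indexed by $(V,x_0)$, in which
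\begin{equation}\label{eq:cell}
x=x_0+x',\qquad x_0\in V,\qquad x'\perp V,\qquad\sup_{y\in\mathcal Y}|y\cdot x'|\le C\eta .
\end{equation}
For a fixed number of points $x_1,x_2,\dots$ of one cell, consider the random vectors
\begin{equation}\label{eq:two}
(\xi\cdot x_l)_{l\ge1}\qquad\text{and}\qquad(\xi\cdot x_0+g\cdot x_l')_{l\ge1} .
\end{equation}
By \eqref{eq:cell} they have the same mean and covariance, and their cumulants of orders $3$ to $n_0$ differ by at most $C_{n_0}\eta$. Both have uniformly subexponential tails. By the method of moments, their laws are arbitrarily close in the weak topology if $n_0$ is large and $\eta$ is small, uniformly in $N$, in the cell and in the points.

\emph{(d) The large overlaps.}
Let $u_K(t)=\frac\beta2\min(t^2,K^2)$. For $w\in\R^M$ with support $I$ set
\begin{equation*}
Y(\cC,w)=\log\int_\cC\exp\Big(\beta\sqrt N\sum_{\mu\in I}w_\mu t_\mu+\sum_{\mu\notin I}u_K(t_\mu)\Big)d\omega-\frac{\beta N}2|w|^2 .
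\end{equation*}
Always $Y(\cC,w)\le Np_N$. Let $\mathcal W$ be the set of $w$ with $|w|\le A$ whose nonzero entries are of the form $\pm KN^{-1/2}(1+1/K)^i$ with $i\ge0$ an integer. Such a $w$ has $|I|\le A^2N/K^2$. Given $x$, round $t_\mu/\sqrt N$ towards zero on this grid if $|t_\mu|>K$, and put $w_\mu=0$ otherwise. On the event in (F2) this gives
\begin{equation}\label{eq:maxY}
Np_N\le\max_{\cC,\,w\in\mathcal W}Y(\cC,w)+\frac{CN}{K^2}+\log|\mathcal W|+C'\log N .
\end{equation}

We exchange the maximum with the expectation one scale at a time. Let $I_j=\{\mu:2^{-j}A<|w_\mu|\le2^{1-j}A\}$. Then $|I_j|\le4^j$, and $I_j$ is empty unless $1\le j\le J$, where $2^J\le2A\sqrt N/K<2^{J+1}$. Cap the sum $\sum u_K(t_\mu)$ in $Y$ at $\beta A^2N/2$, which has no effect on the event in (F2). Write $Y-\E Y=\sum_{j=1}^{J+1}d_j$ for the martingale that reveals the patterns in $I_1,\dots,I_J$ and then all the others.

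The patterns are exchangeable. Hence, for $j\le J$, the variable $d_j$ is determined by the cell, by the restriction of $w$ to $I_1\cup\dots\cup I_j$, and by the multiset of its other values. An entry in $I_i$ takes at most $CK$ values, so the restriction to $I_i$ can be chosen in at most $(CKN4^{-i})^{4^i}$ ways. There are at most $(M+1)^{CK\log N}$ multisets. Thus $d_j$ ranges over at most $e^{D_j}$ random variables, where
\begin{equation*}
D_j=C4^j\log(CKN4^{-j})+C'\log^2N .
\end{equation*}
Likewise there are at most $e^{D_J}$ pairs $(\cC,w)$. Conditionally on the earlier patterns, (F1) applies to $d_j$ with $a=C\sqrt N$ and $b=C\sqrt N2^{-j}$. Thanks to the cap, it applies to $d_{J+1}$ with $a=C\sqrt N$ and $b=CK$. Summing over $j$ and using \eqref{eq:maxY},
\begin{equation}\label{eq:large}
\E p_N\le\frac1N\max_{\cC,\,w\in\mathcal W}\E Y(\cC,w)+\frac{C\log K}K+o(1).
\end{equation}

\emph{(e) The small overlaps.}
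Let $p^G_N(\cC,w)$ be \eqref{eq:pG} restricted to a cell. We show that, uniformly in $\cC$ and in $w$ with $|I|\le A^2N/K^2$,
\begin{equation}\label{eq:small}
\Big|\frac1N\E Y(\cC,w)-\E p^G_N(\cC,w)\Big|\le\frac CK+o(1).
\end{equation}
First replace $t_\mu$ by $\xi^\mu\cdot x_0+g^\mu\cdot x'$, for one $\mu\notin I$ at a time. The pattern $\mu$ contributes $\E\log\la e^{u_K(t_\mu)}\ra$, where the Gibbs measure is independent of that pattern. Approximate the logarithm on $[1,e^{\beta K^2/2}]$ by a polynomial. Its terms are bounded continuous functions of the vectors \eqref{eq:two}, averaged over a fixed number of replicas. By (c), we can choose $n_0$ and $\eta$ so that each replacement costs at most $1/K$. We now have $t=f+Gx'\in\R^{M'}$, where $M'=M-|I|\ge M/2$, $f_\mu=\xi^\mu\cdot x_0$, and $G$ is a standard Gaussian matrix.

Next remove the truncation. By Jensen's inequality this costs at most $\frac\beta2\la\min(|t|^2,K^{-2}\sum_\mu t_\mu^4)\ra$, with the Gibbs measure of the untruncated model. That measure is unchanged if $G$ is replaced by $OG$, with $O$ orthogonal and $Of=f$. Given $f$, the component of $Gx'$ orthogonal to $f$ therefore has a uniform direction under $\E\la\cdot\ra$, and it contributes $O(N)$ to $\sum_\mu t_\mu^4$. The rest of $t$ is a multiple of $f$ of norm at most $|f|+C\|G\|$. If $x_0\ne0$, Chebyshev's inequality gives $\sum_\mu f_\mu^4\le C|f|^4/N$ with probability $1-O(1/N)$, and then this part also contributes $O(N)$. On the exceptional event we use the bound $|t|^2$ and Cauchy--Schwarz. The total cost is $CN/K^2+O(\sqrt N)$.

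After averaging over $G$, the untruncated free energy depends on $f$ only through $|f|$, which equals $\sqrt{M'}|x_0|+O(1)$ in $L^2$. At a cost $O(\sqrt N)$ we may thus replace $f$ by a vector of independent centered Gaussians of variance $|x_0|^2$. Since $x'\perp V$, the process $t$ then has the law of $Gx$. Finally we add $|I|$ Gaussian patterns. By Jensen's inequality and exchangeability this costs at most $|I|/M$ times the mean Gaussian energy, hence $O(|I|)$. This proves \eqref{eq:small}.

\emph{(f) Conclusion.}
Equations \eqref{eq:large} and \eqref{eq:small}, with $K\to\infty$, give $\E p_N\le\sup_w\E p^G_N(w)+o(1)$. Since there are only $N^{C'}$ cells, concentration as in (a) gives $\E p^G_N(w)=\max_\cC\E p^G_N(\cC,w)+o(1)$. Together with $Y\le Np_N$ and \eqref{eq:small}, this shows $\E p_N\ge\sup_{w\in\R^r}\E p_N^G(w)-o(1)$ for each fixed $r$.

Now split any $w$ with $|w|\le A$ into its $r$ largest entries $w'$ and the rest $w''$, so that $\max_\mu|w''_\mu|\le A/\sqrt r$. By (F3), the field of $w''$ can be replaced by a Gaussian field at a cost $C/\sqrt r$. Moreover
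\begin{equation*}
\beta\sqrt N|w''|\,g\cdot x-\frac{\beta N}2|w''|^2\le\frac\beta2(g\cdot x)^2,
\end{equation*}
and one more Gaussian pattern changes the expected pressure by $O(1/N)$, as in (e). Hence $\E p^G_N(w)\le\E p^G_N(w')+C/\sqrt r+C/N$. Letting $r\to\infty$ proves \eqref{eq:red}, and also the statement that few condensed patterns are needed.

\section{The mixed model with an arbitrary prior}\label{app:mix}
Let $\omega$ be a probability measure on $\{|x|^2\le L\}\subset\R^N$, with $L\ge1$. Let $G$ be an $M\times N$ standard Gaussian matrix and $dy$ the uniform probability on the unit sphere of $\R^M$. Set
\begin{gather*}
F=\frac1M\E\log\iint e^{\sqrt M\,y\cdot Gx}\,\omega(dx)\,dy,\qquad
\cP=\sup_{\pi,m}\E[\cA+\cK(\rho)],\\
\cA=\frac{x\cdot B_1}{\sqrt M}-\frac1M\log\frac{d\pi}{d\omega}(x),\qquad\rho(v)=(2x-m_v)\cdot m_v,
\end{gather*}
where $m$ takes values in any fixed bounded convex set containing the support of $\omega$. We prove $|F-\cP|\le CM^{-c}$, with $C$ depending only on $L$. Applied to the law of $x=\sqrt{\gamma/N}\,\Sigma^{1/2}\sigma$ under the prior tilted by $e^{h\cdot\sigma}$, this is \eqref{eq:mix}.

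A strategy can be pushed forward to a discretization of $\omega$ without increasing its entropy, and lifted back without changing it. By continuity at fixed $M$ and $N$, we may assume that $\omega$ has finite support. Put
\begin{equation*}
k=\lfloor M^{c_0}\rfloor,\qquad\varepsilon=k^{-1/20},\qquad\Delta=\frac1{\varepsilon(k+1)} .
\end{equation*}
We take $k$ large in terms of $L$. All exponents in $k^{O(1)}$ are universal, and $c_0$ is chosen small compared with their inverses. The signs $\approx$, $\lesssim$ and $\gtrsim$ allow an additive error $Ck^{-c}$.

\emph{(a) Prescribing the law of $x$.}
Let $\cZ$ be the convex set of sequences $0=\zeta_0<\dots<\zeta_{k+1}=1$ whose gaps $\Delta_j=\zeta_{j+1}-\zeta_j$ lie in $[\varepsilon/(k+1),\Delta]$. The parameters are $\theta=(t,a,b,\zeta)$, with $0\le t\le1$, $k^{-2}\le a_j\le2$, $0\le b_j\le L$ and $\zeta\in\cZ$. We measure their distances in the maximum norm. With independent standard Gaussian vectors $z_j\in\R^N$ and $z_j'\in\R^M$, let
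\begin{equation*}
H=\sqrt M\Big[\sqrt t\,y\cdot Gx+\sum_{j=1}^k\big(\sqrt{a_j}\,x\cdot z_j+\sqrt{b_j}\,y\cdot z_j'\big)\Big].
\end{equation*}
Write $Z_1=(G,z_1,z_1')$, $Z_j=(z_j,z'_j)$ for $2\le j\le k$, and $Z_{k+1}=(x,y)$. Let $P_0$ be their product reference law. Fix a probability $\nu\ll\omega$, restrict $x$ to its support, and for a multiplier $\ell(x)$ define
\begin{equation*}
X_k=\log\iint e^{H+\ell(x)}\omega(dx)\,dy,\qquad X_{j-1}=\frac1{\zeta_j}\log\E_{Z_j}e^{\zeta_jX_j}.
\end{equation*}
Let $P$ be the law that draws $Z_1,\dots,Z_k$ in turn, with densities $e^{\zeta_j(X_j-X_{j-1})}$, and then $(x,y)$ from the Gibbs measure. The convex function $X_0-\nu(\ell)$ is coercive modulo constants, because $X_0\ge\max(\ell+\log\omega)$. We take $\ell$ to be a minimizer and call the minimum $M\Phi(\nu,\theta)$. Since $\partial X_0/\partial\ell(x)=P(x)$, the law of $x$ under $P=P^{\nu,\theta}$ is $\nu$.

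Let $D=\sum_{j=1}^{k+1}D_j$ be the chain rule for the relative entropy along $Z_1,\dots,Z_{k+1}$. Put $D_\zeta=\sum_jD_j/\zeta_j$, so that $D\le D_\zeta\le D/\zeta_1$. Telescoping gives, for any law $Q$,
\begin{equation}\label{eq:gibbs}
\cV_\theta(Q):=\E_QH-D_\zeta(Q\|P_0)=X_0-\E_Q\ell-D_\zeta(Q\|P).
\end{equation}
Thus $P$ maximizes $\cV_\theta$ among the laws with $x$-marginal $\nu$, and the deficit of $Q$ is $D_\zeta(Q\|P)$.

\emph{(b) The conditional overlaps.}
Until (e), expectations are under $P$ and level sums run up to $k$. Let $m_j$ and $\Gamma_j$ be the mean and covariance of $x$ given $Z_1,\dots,Z_j$, and let $(x^j,y^j)$ be a copy of $(x,y)$ that is independent of it given these variables. The numbers $p_j=\E|m_j|^2$ increase to $p_{k+1}=\E|x|^2$. Define
\begin{equation*}
R^{\nu,\theta}(x)=\big(\E[x\cdot m_j\mid x]\big)_{1\le j\le k}\in[-L,L]^k .
\end{equation*}
Its mean $(p_j)_{j\le k}$ belongs to $\cQ=\{0\le r_1\le\dots\le r_k\le L\}$. By rotation invariance in $\R^M$, the conditional law of $(z_j,m_j)_j$ given $(x,y)$ does not depend on $y$.

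Each $X_i$ is convex, by H\"older's inequality. Differentiating the recursion gives, for $j\le i$,
\begin{equation}\label{eq:hess}
\nabla_{z_j}X_i=\sqrt{Ma_j}\,m_i,\qquad\zeta_1Ma_j\Gamma_i\preceq\nabla^2_{z_j}X_i\preceq Ma_j\Gamma_i .
\end{equation}
Indeed, the Hessian is $Ma_j$ times the sum over $i<l\le k+1$ of the conditional covariances of $m_l-m_{l-1}$, weighted by $\zeta_l$. Given $(x,y)$, the vector $Z=(Z_1,\dots,Z_k)$ has density proportional to $e^{-V}$, where
\begin{equation*}
V=\tfrac12|Z|^2-H+\sum_{i\ge1}\Delta_iX_i,\qquad\nabla^2V\succeq I .
\end{equation*}
The Brascamp--Lieb inequality \cite{BL76} says that such a law has covariance at most $I$. It applies to all exponential tilts as well, so $x\cdot z_j$ is conditionally sub-Gaussian with variance parameter $L$. By integration by parts, the variable
\begin{equation}\label{eq:score}
S_j=x\cdot\nabla_{z_j}V=x\cdot z_j-\sqrt{Ma_j}\,(|x|^2-T_j),\qquad T_j=\sum_{i\ge j}\Delta_i\,x\cdot m_i,
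\end{equation}
has conditional mean zero, and $\E S_j^2=\E\,x\cdot\nabla^2_{z_j}V\,x$. The same integration by parts gives, for any $\ell$,
\begin{equation}\label{eq:der}
\begin{gathered}
\frac2M\partial_{a_j}X_0=p_{k+1}-\sum_{i\ge j}\Delta_i\,\E\,x\cdot x^i,\qquad
\frac2M\partial_{b_j}X_0=1-\sum_{i\ge j}\Delta_i\,\E\,y\cdot y^i,\\
\frac2M\partial_tX_0=p_{k+1}-\sum_{i\ge1}\Delta_i\,\E\,(x\cdot x^i)(y\cdot y^i).
\end{gathered}
\end{equation}
So $\Phi$ is Lipschitz in $(t,a,b)$. By the envelope theorem, its derivative along a segment is given almost everywhere by \eqref{eq:der}.

\emph{(c) Stability.}
Let $Q$ have the same $x$-marginal as $P$. By the sub-Gaussian bound and the entropy inequality, the conditional means of $x\cdot z_j$ given $x$ under $Q$ and $P$ differ by at most $\sqrt{2LD(Q\|P)}$ in $L^2(\nu)$. By \eqref{eq:score}, $R^{\nu,\theta}$ is a linear function of these means and of $|x|^2$, with coefficients $k^{O(1)}/\sqrt M$ on the means. We use this in two ways.

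First take $Q=P^{\nu,\theta'}$ with $|\theta-\theta'|\le1$. By \eqref{eq:gibbs},
\begin{equation*}
D(Q\|P)\le(\cV_\theta-\cV_{\theta'})(P)-(\cV_\theta-\cV_{\theta'})(Q)\le k^{O(1)}M|\theta-\theta'|^{1/2}.
\end{equation*}
Here the coefficients of $\sqrt t,\sqrt{a_j},\sqrt{b_j}$ in $\E H$ are $O(M)$ by \eqref{eq:der}. For $j\le k$ the terms $D_j(\cdot\|P_0)$ are $O(M)$ by the Gaussian logarithmic Sobolev inequality, and the term $j=k+1$ cancels. Hence
\begin{equation}\label{eq:stab1}
\|R^{\nu,\theta}-R^{\nu,\theta'}\|_{L^2(\nu)}\le k^{O(1)}|\theta-\theta'|^{1/4}.
\end{equation}

Second, let $\cC$ be a set of configurations and $\nu_\cC=\nu(\cdot\mid\cC)$. The law $Q=P(\cdot\mid x\in\cC)$ has $D(Q\|P)=|\log\nu(\cC)|$. By \eqref{eq:gibbs},
\begin{equation}\label{eq:add}
X_0-\nu_\cC(\ell)-\frac{|\log\nu(\cC)|}{\zeta_1}\le\cV_\theta(Q)\le M\Phi(\nu_\cC,\theta)\le X_0-\nu_\cC(\ell).
\end{equation}
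Therefore $D(Q\|P^{\nu_\cC,\theta})\le|\log\nu(\cC)|/\zeta_1$, and
\begin{equation}\label{eq:stab2}
\|R^{\nu,\theta}-R^{\nu_\cC,\theta}\|_{L^2(\nu_\cC)}\le k^{O(1)}\sqrt{|\log\nu(\cC)|/M}.
\end{equation}

\emph{(d) Concentration.}
Suppose that $\|R^{\nu,\theta}-r\|_{L^2(\nu)}\le5/k$ for a constant vector $r$. We claim that
\begin{equation}\label{eq:conc}
\sum_{j\ge1}\Delta_j\,\E\Big[|x\cdot x^j-r_j|+|(2x-m_j)\cdot m_j-r_j|\Big]\le C\Delta^{1/6}.
\end{equation}
The law of $Z_j$ given the past has nonnegative Fisher information, which reads $\zeta_j\E[\nabla^2_{z_j}X_j\mid Z_{<j}]\preceq I$. By \eqref{eq:hess}, $\E[\Gamma_j\mid Z_{<j}]\preceq I/k$. Splitting $x-m_j$ at $m_{j+1}$ then gives
\begin{equation*}
\E\,x\cdot\Gamma_jx=\E\big(x^j\cdot(x-m_j)\big)^2\le L(p_{j+1}-p_j)+\frac Lk,\qquad\text{so}\qquad\sum_{j\ge1}\Delta_j\,\E\,x\cdot\Gamma_jx\le C\Delta .
\end{equation*}
The quantity $\E\,x\cdot\Gamma_jx$ bounds the second moments of $x\cdot(x^j-m_j)$ and of $(x-m_j)\cdot m_j$. It thus suffices to prove that $x\cdot m_j$ concentrates.

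By \eqref{eq:hess}, $\E S_j^2\le L+CMa_j\Delta$. Since $x\cdot z_j$ has conditional variance at most $L$, \eqref{eq:score} gives $\E\,{\rm Var}(T_j\mid x,y)\le C\Delta$. The hypothesis on $R^{\nu,\theta}$ controls the conditional mean, so ${\rm Var}\,T_j\le C\Delta$. Put $f(u)=x\cdot m_j-p_j$ for $u\in[\zeta_j,\zeta_{j+1})$. Every integral of $f$ over an interval then has $L^2(P)$ norm at most $C\sqrt\Delta$. Since $m_j$ is a martingale, $\int_0^{1-h}\E|f(u+h')-f(u)|^2du\le L^2h$ for $0\le h'\le h$. Comparing $f(u)$ with its average over $[u,u+h]$,
\begin{equation*}
\int_0^1\E|f(u)|\,du\le C\big(\sqrt\Delta/h+\sqrt h\,\big).
\end{equation*}
The choice $h=\Delta^{1/3}$ proves \eqref{eq:conc}.

\emph{(e) Sorting the configurations.}
Let $\delta$ be a negative integer power of $k$, so small that \eqref{eq:stab1} is at most $1/k$ when $|\theta-\theta'|\le L\delta$. A \emph{rule} is a starting point $\theta^0$ and, for $n<k/\delta$, a choice of $\theta^{n+1}$ as a function of vectors $r^0,\dots,r^n\in\cQ$, with $|\theta^{n+1}-\theta^n|\le L\delta$.

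For every $\nu$ and every rule, the support of $\nu$ has a partition into $n_*\le\exp(k^{O(1)})$ classes with the following property. Apart from exceptional classes of total mass at most $1/k$, each class $\cC$ carries a sequence $(\theta^n,r^n)$ that obeys the rule, and \eqref{eq:conc} holds for $P^{\nu_\cC,\theta}$ with $r=r^n$ at every $\theta$ in the segment $[\theta^n,\theta^{n+1}]$.

To see this, run the rule separately for each $x$. At step $n$, round $R^{\nu,\theta^n}(x)$ to a point $\tilde r^n$ of a fixed $1/k$-net of $[-L,L]^k$, and let $r^n$ be the projection of $\tilde r^n$ on $\cQ$. A class is a level set of the whole sequence $(\tilde r^n)$. Call it exceptional if $\nu(\cC)<1/(kn_*)$. On the other classes, \eqref{eq:stab2} places $R^{\nu_\cC,\theta^n}$ within $2/k$ of $\tilde r^n$. Its mean lies in $\cQ$, so $|\tilde r^n-r^n|\le2/k$. With \eqref{eq:stab1}, the hypothesis of (d) holds along the segment.

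Let $F(\nu)$ be the infimum over $\ell$ of $\frac1M[\E\log\iint e^{\sqrt My\cdot Gx+\ell}d\omega\,dy-\nu(\ell)]$. Then $F=\max_\nu F(\nu)$, the maximum being attained at the averaged Gibbs measure. For $\theta^0$ with $t=1$, $a_j=k^{-2}$ and $b=0$ we have $\Phi(\nu,\theta^0)\approx F(\nu)$. Indeed, removing the $a_j$ costs $O(1/k)$ by \eqref{eq:der}, and replacing the exponent $\zeta_1$ by $0$ costs at most $L\zeta_1/2$ by Gaussian concentration. Averaging \eqref{eq:add} over the classes now gives
\begin{equation}\label{eq:Fadd}
F(\nu)\approx\sum_\cC\nu(\cC)F(\nu_\cC).
\end{equation}

\emph{(f) The hidden layer.}
We need a finite-size form of the spherical duality \cite{CS92,CM26,Ali26}. Fix $\zeta\in\cZ$. For $r\in\cQ$, put $r_0=0$ and $b_j=r_j-r_{j-1}$. Let $M(\Psi(r)+r_k/2)$ be the value $X_0$ of the recursion for the sphere alone, in the field $\eta=\sum_j\sqrt{b_j}z_j'$. For a path $0=q_0\le\dots\le q_k<q_{k+1}=1$, let $\zeta^q$ equal $\zeta_j$ on $[q_{j-1},q_j)$. Write $\Theta(q)=\Theta(\zeta^q)$, $\lambda_j=\hat\zeta^q(q_j)$ and $\la q,r\ra=\sum_{j=1}^k\Delta_jq_jr_j$. We show that $\Theta(q)$ is convex in $q$, and that for a suitable path $q(r)$, which has $\lambda_0\ge1/(1+L)$,
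\begin{align}
\Psi(r)+\tfrac12\la q,r\ra&\lesssim\Theta(q)\qquad\text{whenever }\lambda_0\ge1/(k+1),\label{eq:H1}\\
\Psi(r)+\tfrac12\la q(r),r\ra&\gtrsim\Theta(q(r)).\label{eq:H2}
\end{align}
Put $c_j=\zeta_j^{-1}-\zeta_{j+1}^{-1}>0$, and for a sequence $f_0,\dots,f_k$ define
\begin{equation*}
\cT(f)=f_k+\sum_{j=1}^k\frac{f_{j-1}-f_j}{\zeta_j}=\frac{f_0}{\zeta_1}-\sum_{j=1}^kc_jf_j .
\end{equation*}
Then $\cT(\lambda)=1$ and $2\Theta(q)=\cT(\log\lambda)$. A variation $f$ of $\lambda$ has $\cT(f)=0$, so $f_0^2/\zeta_1\le\sum c_jf_j^2$ by Cauchy--Schwarz. As $\lambda_j\le\lambda_0$, the second variation $-\cT(f^2/\lambda^2)$ is nonnegative. This is the convexity.

For $d_0>0$ set $d_j=d_{j-1}+\zeta_jb_j$. Replace $\sqrt M\,y$ by a standard Gaussian vector $\tau$ with the weight $e^{-(d_k-1)(|\tau|^2-M)/2}$, and call $\Psi^g$ the resulting analogue of $\Psi$. Gaussian integration gives $2\Psi^g=d_k-1-\cT(\log d)-r_k$, and summation by parts gives $\cT(\lambda d)=d_k-r_k+\la q,r\ra$. Hence
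\begin{equation}\label{eq:dual}
2\Psi^g+\la q,r\ra-2\Theta(q)=\cT\big(\lambda d-1-\log(\lambda d)\big).
\end{equation}
For $d_0=1/\lambda_0$ the right side is nonpositive. Spherical averages of $e^{\tau\cdot\eta}$ increase with the radius, so restricting to $M\le|\tau|^2\le M+1$ gives $\Psi\le\Psi^g+(d_k+C\log M)/M$. This proves \eqref{eq:H1}.

For \eqref{eq:H2}, choose $d_0\in[1,1+L]$ such that $\cT(1/d)=1/d_k+\sum_jb_j/(d_{j-1}d_j)$ equals $1$. Define $q(r)$ by $\lambda=1/d$, so that \eqref{eq:dual} vanishes. Under the tilted law of the Gaussian model, the coordinates of $\tau$ are independent centered Gaussians. Their variance is $1$, because $\partial_{d_0}\Psi^g=0$. Project $\tau$ on the sphere and use the resulting law in \eqref{eq:gibbs}. No entropy term increases. The energy changes by $O(\sqrt M)$, since $\E(|\tau|-\sqrt M)^2\le2$ and $\eta=d_k\E[\tau\mid\eta]$. Thus $\Psi\gtrsim\Psi^g$.

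\emph{(g) The visible layer.}
We use the control representation of the Parisi equation \cite{AC15}. For a step function $\zeta$, let $U$ solve
\begin{equation*}
\partial_vU+\tfrac12{\rm tr}\nabla^2U+\tfrac12\zeta|\nabla U|^2=0,\qquad U(1,z)=\log\int e^{\sqrt M\,x\cdot z+\ell(x)}\omega(dx),
\end{equation*}
and put $W(\nu,\zeta)=\frac1M\inf_\ell\{U(0,0)-\nu(\ell)\}$, a concave function of $\nu$. Given a strategy, let $Y_v=B_v+\sqrt M\int_0^v\zeta m$. It\^o's formula gives
\begin{equation}\label{eq:ito}
U(1,Y_1)\le U(0,0)+\int_0^1\nabla U(v,Y_v)\cdot dB_v+\frac M2\int_0^1\zeta|m|^2,
\end{equation}
with equality if $m_v=\nabla U(v,Y_v)/\sqrt M$. Combined with the Gibbs variational principle for $U(1,Y_1)$, this yields
\begin{equation}\label{eq:control}
W(\nu,\zeta)=\max\ \E\Big[\cA+\frac12\int_0^1\zeta\rho\Big]
\end{equation}
over the strategies in which $x$ has law $\nu$. Without this constraint the maximum is $U(0,0)/M$ at $\ell=0$. In the optimal strategy, $\pi$ is the Gibbs measure at $Y_1$ and $m_v$ is the conditional mean of $x$ at time $v$.

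Let $\zeta=\zeta^q$. By the Cole--Hopf transformation, $U$ at the times $q_j$ is the recursion of (a) for $t=0$, $b=0$ and $a_j=q_j-q_{j-1}$, with $\frac M2(1-q_k)|x|^2$ added to $\ell$. Hence $W(\nu,\zeta^q)=\Phi+\frac12(1-q_k)\E|x|^2$ at these parameters. Moreover, the optimal $Y$ is the corresponding Doob transform of $B$. So $x$ and the normalized increments of $Y$ have the law of $(x,(z_j))$ under $P$, and $m_{q_j}$ is the vector $m_j$ of (b).

\emph{(h) The sum rule.}
Fix $\zeta\in\cZ$ and start from the point $\theta^0$ of (e). At each of $1/\delta$ steps, choose a path $q^n$ as a function of $r^n$. Then lower $t$ by $\delta$, add $\delta(q_j^n-q^n_{j-1})$ to $a_j$, and add $\delta(r^n_j-r^n_{j-1})$ to $b_j$. On a nonexceptional class, \eqref{eq:conc} allows us to replace $x\cdot x^i$ by $r^n_i$ in \eqref{eq:der}. The terms containing $y\cdot y^i$ cancel, and the rate of change of $\Phi(\nu_\cC,\cdot)$ is approximately
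\begin{equation*}
\tfrac12\big[r_k^n-(1-q_k^n)\E|x|^2-\la q^n,r^n\ra\big].
\end{equation*}
At $t=0$ the two layers decouple. Removing the initial values $k^{-2}$ from $a$, and denoting averages over $n$ by a bar, we obtain
\begin{equation}\label{eq:sum}
F(\nu_\cC)\approx W(\nu_\cC,\zeta^{\bar q})+\Psi(\bar r)+\tfrac12\overline{\la q^n,r^n\ra}.
\end{equation}
The exceptional classes do not matter, because $F(\nu_\cC)$ and $W(\nu_\cC,\cdot)$ are always within $C$ of $-D(\nu_\cC\|\omega)/M$.

\emph{(i) The lower bound.}
Take any strategy, let $\nu$ be the law of $x$, and choose $q^n=q(r^n)$. By \eqref{eq:H2} at $\bar r$ and \eqref{eq:H1} at each $r^n$, we have $\Psi(\bar r)\gtrsim\overline{\Psi(r^n)}$. By \eqref{eq:H2} and convexity, the last two terms of \eqref{eq:sum} then add up to at least $\Theta(\bar q)$, within the allowed error. Write $\zeta_\cC=\zeta^{\bar q}$, and take $\zeta_\cC=1$ on the exceptional classes. By \eqref{eq:Fadd},
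\begin{equation}\label{eq:low}
F\ge F(\nu)\gtrsim\sum_\cC\nu(\cC)\big[W(\nu_\cC,\zeta_\cC)+\Theta(\zeta_\cC)\big].
\end{equation}
For each class, form $U_\cC$ and $Y^\cC$ as in (g), using $\zeta_\cC$, the optimal multiplier $\ell_\cC$ on $\cC$, and the process $m$ of the given strategy. We evaluate them at the class that contains the sampled $x$. Conditioning on $B$ and summing over the classes,
\begin{equation*}
\E\exp\Big(\sqrt M\,x\cdot Y^\cC_1+\ell_\cC(x)-U_\cC(1,Y_1^\cC)-\log\frac{d\pi}{d\omega}(x)\Big)\le n_* .
\end{equation*}
The $n_*$ stochastic integrals in \eqref{eq:ito} have quadratic variation at most $LM$, so their maximum has mean at most $\sqrt{2LM\log n_*}$. Jensen's inequality and \eqref{eq:ito} give
\begin{equation*}
\sum_\cC\nu(\cC)W(\nu_\cC,\zeta_\cC)\gtrsim\E\Big[\cA+\frac12\int_0^1\zeta_\cC\,\rho\Big].
\end{equation*}
With \eqref{eq:low} and the definition of $\cK$, this shows $F\gtrsim\E[\cA+\cK(\rho)]$. Hence $F\gtrsim\cP$.

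\emph{(j) The upper bound.}
Now take $q^n_j=v_j:=j/(k+1)$ for all $n$. Identify $\zeta\in\cZ$ and $r\in\cQ$ with the step functions equal to $\zeta_j$ and $r_j$ on $[v_{j-1},v_j)$, with $r_{k+1}=0$. Equations \eqref{eq:sum}, \eqref{eq:H1} and \eqref{eq:Fadd}, with the concavity of $W$ in $\nu$, give
\begin{equation}\label{eq:guerra}
F(\nu)\lesssim W(\nu,\zeta)+\Theta(\zeta)\qquad\text{for all $\nu$ and all }\zeta\in\cZ .
\end{equation}

For every $r\in\cQ$ there is $\zeta'(r)\in\cZ$ with $\frac12\int\zeta'r+\Theta(\zeta')\lesssim\cK(r)$. To construct it, take a near minimizer $\zeta^*$, which has $\Theta(\zeta^*)\le L$. Let $\tilde\zeta$ be $0$ on $[0,\varepsilon)$, $1$ on $[1-\sqrt\varepsilon,\infty)$ and $\zeta^*$ in between, and put
\begin{equation*}
\zeta_j'=\frac{1-\varepsilon}\varepsilon\int_{v_j}^{v_j+\varepsilon}\tilde\zeta+\varepsilon v_j .
\end{equation*}
Then $\zeta'\in\cZ$, $\int|\zeta'-\zeta^*|\le C\sqrt\varepsilon$, and $\zeta'\ge(1-\varepsilon)\tilde\zeta$. Since $\zeta'=1$ on the last step,
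\begin{equation*}
2\Theta(\zeta')\le\frac{\sqrt\varepsilon+2\Theta(\zeta^*)+\log(k+1)}{1-\varepsilon}-\log(k+1)\lesssim2\Theta(\zeta^*).
\end{equation*}

Choose $\nu$ with $F(\nu)=F$. We apply (e) with $t=0$, $b=0$ and $a_j=1/(k+1)$ to the conditional gradient rule \cite{FW56}
\begin{equation*}
\zeta^0_j=v_j,\qquad\zeta^{n+1}=(1-\delta)\zeta^n+\delta\zeta'(r^n).
\end{equation*}
Fix a class. Let $(\cA_n,\rho_n)$ come from the optimal strategy for $W(\nu_\cC,\zeta^n)$, and put $f_n=W(\nu_\cC,\zeta^n)+\Theta(\zeta^n)$. Since $\Theta(\zeta^0)\le1$, we have $f_0\le\cP+C$. On a nonexceptional class, \eqref{eq:conc} and $\Delta_j\ge\varepsilon/(k+1)$ give
\begin{equation*}
\E\int_0^1\big(|\rho_n-r^n|+|\rho_{n+1}-r^n|\big)\le C\Delta^{1/6}/\varepsilon+Ck^{-1/2}\approx0 .
\end{equation*}
The term $k^{-1/2}$ accounts for the motion of the martingale $m$ within the steps. By \eqref{eq:control}, $W(\nu_\cC,\zeta^{n+1})-W(\nu_\cC,\zeta^n)\le\frac12\E\int(\zeta^{n+1}-\zeta^n)\rho_{n+1}$. As $\Theta$ is convex in $\zeta$,
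\begin{equation*}
\frac{f_{n+1}-f_n}\delta\lesssim\cK(r^n)-\frac12\int_0^1\zeta^nr^n-\Theta(\zeta^n)\approx\E[\cA_n+\cK(\rho_n)]-f_n\le\cP-f_n .
\end{equation*}
After $k/\delta$ steps, $f_n\lesssim\cP$. Apply \eqref{eq:guerra} to each $\nu_\cC$ with this last $\zeta^n$, or with $\zeta^0$ if the class is exceptional. Then \eqref{eq:Fadd} gives $F\lesssim\cP$, which completes the proof.

\section{The thermodynamic limit}\label{app:lim}
We prove \eqref{eq:limit}. Let $\Pi_N$ be the quantity under the limit on its right side. In the Gaussian case we set $w=0$ in both $P_N$ and $\Pi_N$. The bounds leading to \eqref{eq:range} apply to $\Pi_N$ too. So $s$, $1/s$ and $|w|$ may be kept bounded, and $M/N$ may be replaced by $\alpha$. Put $\gamma=\beta s^2$, and let $\cA$ now denote the first two terms in the bracket in \eqref{eq:phi}. The unconstrained form of \eqref{eq:control} reads
\begin{equation}\label{eq:free}
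\frac1N\E\,U_\zeta(0,h_w)=\sup\ \E\Big[\cA+\frac{\alpha\gamma}2\int_0^1\zeta\rho\Big],
\end{equation}
where the strategies may depend on $h_w$. Hence $P_N\le\Pi_N$. We show that
\begin{equation}\label{eq:super}
\liminf_{N\to\infty}P_N\ge\Pi_n-\epsilon_n,\qquad\epsilon_n\to0 .
\end{equation}
The two inequalities imply that $P_N$ and $\Pi_N$ converge to the same limit.

\emph{(a) One tile.}
Fix $w$, $s$ and a cube of $n$ sites. In \eqref{eq:free} we may require $m_v\in[-1,1]^n$ and allow an independent randomization. The attainable pairs $(\E\cA,\E\rho)$ then form a convex set. The infimum over $\zeta$ may be restricted to a sublevel set of $\Theta$, which is convex and compact in $L^1$. The minimax theorem gives
\begin{equation*}
\inf_\zeta\Big\{\frac1n\E\,U_\zeta(0,h_w)+\alpha\Theta(\zeta)\Big\}=\sup\big\{\E\cA+\alpha\cK(\gamma\,\E\rho)\big\}.
\end{equation*}
Fix a strategy that is nearly optimal on the right.

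\emph{(b) Many tiles.}
Tile a cube of $N$ sites by copies of the small one. Use this strategy in each tile, with the coordinates of $h_w$ and $B$ in that tile and with independent randomizations. On the $o(N)$ remaining sites use uniform spins and $m=0$. Conditioning on the randomization and on $h_w$ shows that the value of this strategy is at most $\E\varphi_N(\gamma,h_w)$.

Let $\tilde\Sigma$ keep only the entries of $\Sigma$ within the tiles, and suppose first that $\Sigma$ is replaced by $\tilde\Sigma$ in \eqref{eq:phi}. Then $\E\cA$ is that of one tile, up to $o(1)$, and $\rho$ is the average of the profiles of the tiles. Spatial averages of a bounded local function of finitely many patterns have vanishing variance. This follows from \eqref{eq:P} for Lipschitz functions, and by density in $L^2$ for the others. So $\rho$ converges in mean to the expected profile of one tile, and the value converges to the one in (a).

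\emph{(c) Restoring the covariance.}
A bounded spectral density has square-summable Fourier coefficients, so $\limsup_N\|\Sigma-\tilde\Sigma\|^2_\HS/N$ tends to $0$ as $n\to\infty$. The Powers--St\o rmer inequality \cite{PS70} gives
\begin{equation*}
\|\Sigma^{1/2}-\tilde\Sigma^{1/2}\|^2_\HS\le{\rm tr}\,|\Sigma-\tilde\Sigma|\le\sqrt N\,\|\Sigma-\tilde\Sigma\|_\HS .
\end{equation*}
The change of $\E\cA$ therefore vanishes as $n\to\infty$, uniformly in the strategy.

The change of $\rho(v)$ is $(2\sigma-m_v)\cdot(\Sigma-\tilde\Sigma)m_v/N$. If the spectral density is continuous, approximate it uniformly by a trigonometric polynomial. This changes $\Sigma$ and $\tilde\Sigma$ little in operator norm, and for a kernel of finite range only the sites near the boundary of a tile contribute. So the change of $\rho$ also vanishes uniformly as $n\to\infty$.

For a Gaussian field with a merely bounded density there is no field $h_w$. We symmetrize the strategy of each tile, independently, under $(\sigma,m,B)\mapsto-(\sigma,m,B)$, which preserves its value. The change of $\rho(v)$ is then an off-diagonal bilinear form in independent, centered and bounded blocks. Its second moment is at most $C_n\|\Sigma\|^2_\HS/N^2$, which tends to $0$. This proves \eqref{eq:super} in both cases.

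\emph{(d) Unbounded spectrum.}
Let the field be Gaussian, and let $L_N$ be the maximum of $\sigma\cdot\Sigma\sigma/N$ over $\{\pm1\}^N$. By convexity it is also the maximum over $[-1,1]^N$. Testing on sines and cosines shows that the Fej\'er means of the spectral measure are at most $2L_N$. If $L_N$ stays bounded along a subsequence, that measure thus has a bounded density. Otherwise $L_N\to\infty$. Keeping only a maximizing $\sigma$ gives $p_N\ge\beta L_N\chi^2_M/(2N)-\log2$, where $\chi^2_M$ is a chi-square variable with $M$ degrees of freedom. Hence $p_N\to+\infty$, almost surely and in expectation.

\end{document}
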